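\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cB}{{\mathcal B}}\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}\newcommand{\cF}{{\mathcal F}}\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cM}{{\mathcal M}}\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}\newcommand{\cR}{{\mathcal R}}\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\N}{{\mathbb N}}\newcommand{\Z}{{\mathbb Z}}\newcommand{\E}{{\mathbb E}}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Lim}{\operatorname*{Lim}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}\newtheorem{question}{Question}

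\begin{document}
\title{Heredity along arithmetic progressions\\ in $\cB$-free systems of density zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cB$ be an infinite pairwise coprime set with $\sum_{b\le x}1/b\le(\kappa+o(1))\log\log x$ for some $\kappa<1$. We prove that for each $k$ there is a difference $d$, bounded in terms of $k$ and $\kappa$, such that every word in $\{0,1\}^k$ occurs infinitely often in the $\cB$-free sequence along progressions of difference $d$. Here the $\cB$-free numbers may have density zero, and no regularity of $\cB$ is assumed. The statement fails for $\kappa=1$, and it fails without coprimality. It follows from a result on an arbitrary set $\cP$ of primes of positive lower density: for each $k$ there are $d$ and $r$ such that infinitely many $k$-term progressions of difference $d$ consist of products of exactly $r$ primes from $\cP$. The main tool is a relative Szemer\'edi theorem in which the difference stays bounded.
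\end{abstract}

\section{Introduction and results}
A set $\cB\subseteq\N\setminus\{1\}$ splits the integers into its \emph{set of multiples} and the \emph{$\cB$-free numbers},
\[
\cM_\cB:=\bigcup_{b\in\cB}b\Z,\qquad \cF_\cB:=\Z\setminus\cM_\cB .
\]
Write $\eta\in\{0,1\}^\Z$ for the indicator function of $\cF_\cB$ and $X_\eta$ for its orbit closure under the shift. To know $X_\eta$ is to know which finite patterns the $\cB$-free numbers contain. See \cite{DKKL} for the dynamical theory and its history.

\subsection{Motivation and main results}
Keller \cite{Ke17} studied the inclusions
\begin{equation}\label{eq:chain}
\supp(\nu_\eta)\subseteq X_\eta\subseteq X_\varphi .
\end{equation}
Here $\nu_\eta$ is the Mirsky measure, and $X_\varphi$ is generated by all sequences obtained from the same sieve after a profinite translation. He showed that $X_\varphi$ is \emph{hereditary} as soon as $\cB$ has an infinite pairwise coprime subset: ones can be replaced by zeros at will. For taut sets both inclusions are equalities \cite{Ke19}. Keller asked what can be said about $X_\eta$ otherwise.

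A pairwise coprime set is taut exactly when it satisfies the condition $\sum_{b\in\cB}1/b<\infty$ of Erd\H os \cite{Er}. If the series diverges, $\cB$ is a Behrend set. Then $\cF_\cB$ has density zero, the left side of \eqref{eq:chain} is a single point, and the right side only records congruence conditions. Whether a pattern really occurs is a problem of the same type as the prime $k$-tuples conjecture; see also \cite{KLZ}. Its difficulty is measured by the sieve dimension
\[
\kappa(\cB):=\limsup_{x\to\infty}\frac1{\log\log x}\sum_{b\in\cB,\ b\le x}\frac1b ,
\]
which is at most $1$ for pairwise coprime $\cB$. Classical lower bound sieves \cite{FI} produce $k$ prescribed $\cB$-free positions only while $k\,\kappa(\cB)$ is small.

Our main result says that, in every dimension below $1$, heredity survives in $\eta$ itself along progressions of any length. Call $\cN\subseteq\N$ \emph{large} if $\sum_{N\in\cN}N^{-\sigma}=\infty$ for all $\sigma<1$. Large sets are infinite.

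\begin{theorem}\label{theo:main}
For $k\in\N$ and $\kappa<1$ there is $C(k,\kappa)$ with the following property. If $\cB$ is infinite and pairwise coprime and $\kappa(\cB)\le\kappa$, then there is a positive integer $d\le C(k,\kappa)$ such that, for every $w\in\{0,1\}^k$, the set
\[
\{N\in\N:\ \eta(N+id)=w_i\ \text{ for }0\le i<k\}
\]
is large.
\end{theorem}

Thus $X_\eta$ and $X_\varphi$ both project onto the full cube on the coordinates $0,d,\dots,(k-1)d$.

\begin{remark}
The theorem is sharp in three respects.
\begin{compactenum}[a)]
\item It fails for $\kappa=1$, because $\cB$ may consist of all primes. Even infinitely many primes outside $\cB$ do not suffice: Tijdeman \cite{Ti} constructed an infinite set of primes such that the gaps between their products tend to infinity.
\item The dilation by $d$ is needed, and its size must depend on $\kappa$. If $\cB$ is the set of primes $p\not\equiv1\bmod q$ and $k\ge2$, then $q\mid d$.
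\item Coprimality is needed. Start from the primes $p\equiv3\bmod4$. By Brun's sieve, only $O_d(x(\log x)^{-3/2})$ integers $N\le x$ begin a three-term progression of difference $d$ that is free of these primes. Choose $N_d$ so large that the reciprocals of all such $N>N_d$ sum to less than $2^{-d}$, and add these $N$ to $\cB$, for every $d$. The dimension is still $1/2$, but each difference now occurs in only finitely many $\cB$-free three-term progressions.
\end{compactenum}
\end{remark}

\subsection{Notation and further results}
We use the following conventions.
\begin{itemize}
\item The letter $p$ denotes primes, $\phi$ is Euler's function and $\mu$ is the M\"obius function.
\item The \emph{lower density} of a set $\cP$ of primes is $\liminf_{x\to\infty}(\log\log x)^{-1}\sum_{p\in\cP,\,p\le x}1/p$. It is at least the lower natural density of $\cP$ relative to the primes.
\item $\E$ denotes expectation. Finite sets carry the uniform measure unless another one is specified.
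\end{itemize}

\begin{theorem}\label{theo:primes}
For $w\in\{0,1\}^k$ and $0<\alpha\le1$ there is $C(w,\alpha)$ with the following property. Let $\cP$ be any set of primes of lower density at least $\alpha$, and let $\cC\subseteq\N\setminus\{1\}$ be infinite and pairwise coprime. Then there are positive integers $d,r\le C(w,\alpha)$ and a large set of $N$ such that, for $0\le i<k$,
\begin{compactitem}[-]
\item $N+id$ is a product of exactly $r$ distinct primes from $\cP$ if $w_i=1$,
\item $N+id\in\cM_\cC$ if $w_i=0$.
\end{compactitem}
\end{theorem}
\noindent The proof is given in Subsection~\ref{subsec:main}.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\cP$ consist of all primes except the largest prime factors of the square-free elements of $\cB$. A product of distinct primes from $\cP$ is $\cB$-free. A prime outside $\cP\cup\cB$ is the largest prime factor of a composite square-free $b\in\cB$. The smallest prime factor of this $b$ lies in $\cP$ and determines $b$, by coprimality. Hence $\cP$ has lower density at least $(1-\kappa)/2$. Apply Theorem~\ref{theo:primes} with $\cC=\cB$ to the concatenation of all words of length $k$.
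\end{proof}

\begin{corollary}
For every number field $K$ and every $k$ there is $d\in\N$ such that, for a large set of $N$, all of $N,N+d,\dots,N+(k-1)d$ are norms of algebraic integers of $K$.
\end{corollary}
\begin{proof}
A prime that splits completely in the narrow Hilbert class field of $K$ is such a norm. These primes have positive density by Chebotarev's theorem, and norms are closed under products.
\end{proof}

\begin{remark}
The closest earlier results either bound the differences or prescribe a long pattern. Bounded clusters of products of primes, and of primes from well-distributed subsets, were found in \cite{GGPY,Th,Ma}, but the shape of a long cluster cannot be prescribed there. The Green--Tao theorem \cite{GT} gives progressions of any length. Their difference can be taken below a power of $\log N$ \cite{TZ,Sh}, but is not known to stay bounded. For sums of two squares, Hooley \cite{Ho} treated all triples of shifts by means of quadratic forms. Theorem~\ref{theo:primes} holds for every length, and uses nothing about $\cP$ except its density.
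\end{remark}

We do not determine $X_\eta$ completely, and our method says nothing about $r=1$. In particular, the following problem remains open.

\begin{question}
Let $\cB$ be a set of primes whose complement has positive density and is equidistributed in the reduced classes to every modulus. Is $X_\eta=X_\varphi$?
\end{question}

\subsection{The transference principle}\label{subsec:transference}
The last result of this introduction is the combinatorial statement behind Theorem~\ref{theo:primes}. All objects in it depend on an index $n\to\infty$, which we suppress. Constants do not depend on $n$, and \emph{bounded} means bounded by a constant. The data are as follows.
\begin{itemize}
\item $T$ is a finite probability space with a measure preserving action $\tau\mapsto\tau+g$ of an abelian group $G$.
\item $I:=\{0,\dots,n-1\}$, with addition modulo $n$. For each $x\in I$ a map $\beta_x:V\to G$ is given, where $V$ is a finite set.
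\item A \emph{function} is a real function on $I\times T$. For $j\in\Z$ put $F^{[j]}(x,\tau,v):=F(x+j,\tau-\beta_{x+j}(v))$.
\item For a word $\omega\in I^h$ and independent $\tau\in T$, $v_1,\dots,v_h\in V$, put $\tau_\omega:=\tau-\sum_{j\le h}\beta_{\omega_j}(v_j)$.
\item A function $\nu\ge0$ is an \emph{$R$-majorant} if
\begin{equation}\label{eq:LF}
\E\prod_{i=1}^s\nu(x_i,\tau_{\omega^i})=1+o(1)
\end{equation}
for all $h,s\le R$, uniformly in $x_1,\dots,x_s\in I$ and in distinct words $\omega^1,\dots,\omega^s\in I^h$.
\item An $R$-majorant $\nu_R$ is given for each $R\in\N$. A function $F$ is \emph{tame} if, for infinitely many $R$, there is a constant $K$ with $|F|\le K(1+\nu_R)$.
\item $\theta(0),\theta(1),\dots$ is a fixed normal $0$-$1$ sequence. We regard it as the function $(x,\tau)\mapsto\theta(x)$.
\end{itemize}

\begin{proposition}\label{prop:transfer}
Let $f\ge0$ satisfy $\liminf_n\E f>0$. Suppose that for each $R$ there is a constant $K_R$ such that, for each $\varepsilon>0$, some tame $\nu'$ satisfies
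\begin{equation}\label{eq:sandwich}
f/K_R\le\nu'\le\nu_R\qquad\text{and}\qquad\limsup_n\E(\nu_R-\nu')\le\varepsilon .
\end{equation}
If $F_0,\dots,F_{k-1}\in\{f,\theta\}$, then there is $e\in\N$, independent of $n$, with
$\limsup_n\E\prod_{i<k}F_i^{[ie]}>0$.
\end{proposition}

The function $f$ may be unbounded, and the maps $\beta_x$ need not have any algebraic structure. The proposition is proved in Subsection~\ref{subsec:prop} from two lemmas, which are proved in Subsection~\ref{subsec:lemmas}.

A \emph{dual function of order $s$} is a function
\[
D(x,\tau)=\E_v\prod_iF_i\bigl(x+j_i,\ \tau+\beta_x(v)-\beta_{x+j_i}(v)\bigr)
\]
with at most $s$ factors, where the $j_i$ are fixed distinct non-zero integers and each $F_i$ is bounded or equal to $f$. The empty product is allowed. Substituting in $\tau$ gives
\begin{equation}\label{eq:dual}
\E\,FD=\E\,F^{[0]}\prod_iF_i^{[j_i]}\qquad\text{for every function }F.
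\end{equation}
Let $\cD_s$ be the linear span of the dual functions of order $s$.

\begin{lemma}\label{lemma:dual}
Suppose that $0\le f\le K_R\nu_R$ for all $R$.
\begin{compactenum}[a)]
\item For each dual function $D$, the quantity $\limsup_n\E D^4$ has a finite bound that does not depend on the $j_i$.
\item For each $s$ there is $R(s)$ such that $\E(\nu_R-1)DD'=o(1)$ for all $R\ge R(s)$ and $D,D'\in\cD_s$.
\end{compactenum}
\end{lemma}

For the second lemma let $(\Omega,P,S)$ be an invertible measure preserving system on a standard probability space, and let $k\ge2$. We recall the following facts from \cite{HK}; see \cite[Sec.~2]{CFH} for non-ergodic systems. There is a probability measure $P^{[k]}$ on the space of families $(y_\iota)_{\iota\in\{0,1\}^k}$ of points of $\Omega$, with all marginals equal to $P$, such that:
\begin{compactenum}[(E1)]
\item For bounded $g_\iota$, the integral $\int\prod_\iota g_\iota(y_\iota)\,dP^{[k]}$ is the iterated Ces\`aro limit, over $\mathbf h\in\N^k$, of $\int\prod_\iota g_\iota\circ S^{\iota\cdot\mathbf h}\,dP$. By approximation, $g_0$ may be taken in $L^2$.
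\item For each $j\le k$, the faces $y'=(y_\iota)_{\iota_j=0}$ and $y''=(y_\iota)_{\iota_j=1}$ form a relatively independent self-joining. Hence $|\int\Phi(y')\Psi(y'')\,dP^{[k]}|^2\le\|\Psi\|_\infty^2\int\Phi(y')\Phi(y'')\,dP^{[k]}$ for square integrable $\Phi$.
\item The sets $A$ for which $1_A(y_0)$ agrees a.e.\ with a function of $(y_\iota)_{\iota\ne0}$ form an invariant $\sigma$-algebra $\cZ$. A bounded $g$ has $\E[g|\cZ]=0$ if and only if $\int\prod_\iota g(y_\iota)\,dP^{[k]}=0$.
\item For bounded $g_i$, the limit $\bar\Lambda(g_0,\dots,g_{k-1}):=\lim_{E\to\infty}\frac1E\sum_{e\le E}\int\prod_ig_i\circ S^{ie}\,dP$ exists. It does not change if each $g_i$ is replaced by $\E[g_i|\cZ]$.
\end{compactenum}
Furstenberg's theorem \cite{Fu} states that $\bar\Lambda(g,\dots,g)>0$ if $g\ge0$ is bounded and $\int g\,dP>0$.

\begin{lemma}\label{lemma:cube}
Let $\cG$ be any sub-$\sigma$-algebra and let $u\in L^2(\cG)$. If
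\begin{equation}\label{eq:cube}
\int u(y_0)\prod_{\iota\ne0}g_\iota(y_\iota)\,dP^{[k]}=0
\end{equation}
holds for all bounded $\cG$-measurable $g_\iota$, then it holds for all bounded measurable $g_\iota$.
\end{lemma}

\section{Proofs}
\subsection{Proofs of Lemmas~\ref{lemma:dual} and~\ref{lemma:cube}}\label{subsec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lemma:dual}]
a) Let $D$ have order $s$. Fix $x$, expand $D^4$ with variables $v_1,\dots,v_4$, and replace $\tau$ by $\tau-\sum_j\beta_x(v_j)$. Each factor is then evaluated at some $\tau_\omega$, where $\omega$ differs from $(x,x,x,x)$ in one place. For large $n$ these words are distinct. Bound each factor by a constant multiple of $1+\nu_{4s+4}$ and use \eqref{eq:LF}.

b) We may assume that $D$ and $D'$ are dual functions, with offsets $j_i$ and $j_i'$. Write $\nu=\nu_R$ and fix $x$; all estimates are uniform in $x$. We consider averages
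\[
J=\E\prod_{\omega\in\mathcal W}\Phi_\omega(\tau_\omega),\qquad\mathcal W\subseteq I^h,
\]
in which each word has a label $x_\omega\in I$ and is of one of three kinds:
\begin{compactitem}[-]
\item a \emph{target}, with $\Phi_\omega=\nu(x_\omega,\cdot)-1$,
\item a \emph{weight}, with $\Phi_\omega=\nu(x_\omega,\cdot)+1$,
\item an \emph{unknown}, with $|\Phi_\omega|\le\nu(x_\omega,\cdot)+1$.
\end{compactitem}
By the substitution from a), $\E_\tau(\nu-1)DD'$ is a constant multiple of such an average. It has the target $(x,x)$ and the unknowns $(x+j_i,x)$ and $(x,x+j_i')$.

Let $j$ be a coordinate, and let $a$ be a letter that no target has in this coordinate. Replace $\tau$ by $\tau+\beta_a(v_j)$. The factors with $\omega_j=a$ then no longer depend on $v_j$. Their product is at most $\Pi$ in absolute value, where $\Pi$ is the product of the corresponding weights. By the Cauchy--Schwarz inequality,
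\[
J^2\le(\E\,\Pi)\,J',\qquad J':=\E\,\Pi\Bigl(\E_{v_j}\prod_{\omega_j\ne a}\Phi_\omega\Bigr)^2 ,
\]
and $\E\,\Pi=O(1)$ by \eqref{eq:LF}. Expand the square with variables $v_j,v_j'$, and replace $\tau$ by $\tau-\beta_a(v_j)-\beta_a(v_j')$. This shows that $J'$ is an average of the same type, in which coordinate $j$ has been replaced by two coordinates:
\begin{compactitem}[-]
\item A word with $\omega_j=a$ becomes one weight, with letters $(a,a)$ in these coordinates.
\item A word with $\omega_j=c\ne a$ becomes two words of its former kind, with letters $(c,a)$ and $(a,c)$.
\end{compactitem}
The new words are again distinct.

List the distinct letters among the $x+j_i$ and $x+j_i'$. There are at most $2s$ of them, and for large $n$ none equals $x$. We use one round for each listed letter $a$. In this round the above step is applied, with the letter $a$, to every coordinate that was present at the start of the round. This is allowed, because at that time the targets contain only $x$ and the letters of earlier rounds. An unknown that contains $a$ at the start of the round leaves only weights behind. The descendants of any other unknown still contain a letter of a later round. So no unknowns remain after the last round, while there is still at least one target.

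The numbers of steps, words and coordinates are bounded in terms of $s$. If $R$ is large enough, we can therefore multiply out the final product and apply \eqref{eq:LF} to each term. As a factor $\nu-1$ is present, the result is $o(1)$. Hence the original average is $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cube}]
Call a bounded family $(g_\iota)$ \emph{$j$-admissible} if $g_\iota$ is $\cG$-measurable whenever $\iota_1=\dots=\iota_j=0$. We prove \eqref{eq:cube} for $j$-admissible families by induction on $j$. The case $j=0$ is the assumption, and the case $j=k$ is the assertion.

Let $(g_\iota)$ be $j$-admissible. Let $\Phi$ be the product of the factors on the face $\iota_j=0$, including $u$. By (E2) it suffices to show that $\int\Phi(y')\Phi(y'')\,dP^{[k]}=0$. This integral has the form \eqref{eq:cube} for a $(j-1)$-admissible family, except that one member of the family is the second copy of $u$. Approximate that copy in $L^2$ by bounded $\cG$-measurable functions and apply the inductive hypothesis.
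\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}\label{subsec:prop}
As in \cite{GT}, we replace $f$ by a bounded model. The use of second moments of dual functions comes from the densification argument of \cite{CFZ}. We cannot follow these papers directly, because a fixed majorant does not control products of arbitrarily many dual functions. Instead we use better majorants, with worse constants, for longer products, and Lemma~\ref{lemma:cube} shows that the model does not change.

\textbf{Step 1:}\quad Write $\Lim$ for limits along a fixed non-principal ultrafilter on $\N$. On the functions with bounded second moments consider $\langle F,F'\rangle:=\Lim_n\E FF'$. Divide out the null functions and complete. Let $\cH$ be the closure of the bounded functions in this Hilbert space. By Lemma~\ref{lemma:dual}a and truncation, $\cD_s\subseteq\cH$.

Let $F$ be tame and $s\in\N$. Choose $R\ge R(s)$ and $K$ with $|F|\le K(1+\nu_R)$. For $D\in\cD_s$, Lemma~\ref{lemma:dual}b gives
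\[
\bigl(\Lim\E FD\bigr)^2\le K^2\,\Lim\E(1+\nu_R)\cdot\Lim\E(1+\nu_R)D^2=4K^2\|D\|^2 .
\]
So there is $u_s^F$ in the closure of $\cD_s$ with
\begin{equation}\label{eq:riesz}
\Lim\E FD=\langle u_s^F,D\rangle\qquad(D\in\cD_s).
\end{equation}

Put $s_0:=2^k$, where we may assume $k\ge2$, and fix $R:=R(s_0)$. For $l\in\N$ let $\nu'_l$ satisfy \eqref{eq:sandwich} with $\varepsilon=1/l$. For $D\in\cD_{s_0}$ we have $\E(\nu_R-1)D=o(1)$ and $(\E(\nu_R-\nu_l')D)^2\le\E(\nu_R-\nu_l')\cdot\E\nu_RD^2$. Since $1\in\cD_{s_0}$, it follows that
\begin{equation}\label{eq:near1}
\|u_{s_0}^{\nu_l'}-1\|\le l^{-1/2}.
\end{equation}

\textbf{Step 2:}\quad Choose a countable $\mathbb Q$-algebra $\cA$ of bounded functions, containing $1$ and $\theta$, whose closure contains all $u_s^f$ and $u_s^{\nu_l'}$. For each $n$, the family $(g^{[j]})_{g\in\cA,\,j\in\Z}$ is a random point of a fixed countable product $\Omega$ of compact intervals. Its law is invariant under the shift $S$ in the index $j$. Let $P$ be the weak limit of these laws along the ultrafilter.

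Identify $g\in\cA$ with the coordinate $(g,0)$, and let $\cG$ be the $\sigma$-algebra generated by these coordinates. By the Stone--Weierstrass theorem, this identifies the closure of $\cA$ in $\cH$ with $L^2(\cG)$. Let $F$ be $f$ or one of the $\nu_l'$. From \eqref{eq:dual} and \eqref{eq:riesz}, approximating $u_s^F$ by elements of $\cA$, we obtain
\begin{equation}\label{eq:model}
\int u_s^F\prod_ig_i\circ S^{j_i}\,dP=\Lim\E\,F^{[0]}\prod_ig_i^{[j_i]}
\end{equation}
for all products of at most $s$ factors with $g_i\in\cA$ and $j_i\ne0$. (Factors with equal offsets can be merged.)

\textbf{Step 3:}\quad Define $\tilde F:=\E[u_{s_0}^F|\cZ]$ for these $F$, and $\tilde g:=\E[g|\cZ]$ for $g\in\cA$. We claim that
\begin{equation}\label{eq:bounded}
0\le\tilde f\le K_R .
\end{equation}
Let $s\ge s_0$. By \eqref{eq:model} and (E1), the function $u=u_s^F-u_{s_0}^F$ satisfies \eqref{eq:cube} for all $g_\iota\in\cA$, and hence for all bounded $\cG$-measurable $g_\iota$. By Lemma~\ref{lemma:cube} it does so for all bounded $g_\iota$.

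Now let each $g_\iota$ be a finite product of shifts of non-negative elements of $\cA$, and put $\Psi:=\prod_{\iota\ne0}g_\iota(y_\iota)$. Take $s\ge s_0$ at least as large as the total number of factors. Then
\[
\int u_{s_0}^f(y_0)\,\Psi\,dP^{[k]}=\int u_s^f(y_0)\,\Psi\,dP^{[k]}\ge0 .
\]
Indeed, when all entries of $\mathbf h$ in (E1) are large, no factor has offset $0$, so \eqref{eq:model} applies and $f\ge0$ can be used. Non-negative combinations of such $\Psi$ approximate every indicator function of the variables $(y_\iota)_{\iota\ne0}$ in $L^2$, as one sees from Bernstein polynomials. By (E3), $\int_Au_{s_0}^f\,dP\ge0$ for all $A\in\cZ$, that is, $\tilde f\ge0$.

The same argument for $K_R\nu_l'-f\ge0$ gives $\tilde f\le K_R\tilde\nu_l'$. By \eqref{eq:near1}, $\tilde\nu_l'\to1$ in $L^2$. This proves \eqref{eq:bounded}.

\textbf{Step 4:}\quad For $F_0,\dots,F_{k-1}\in\cA\cup\{f\}$ put
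\[
\Lambda(F_0,\dots,F_{k-1}):=\Lim_E\frac1E\sum_{e\le E}\Lim_n\E\prod_iF_i^{[ie]} .
\]
We prove $\Lambda(F_0,\dots,F_{k-1})=\bar\Lambda(\tilde F_0,\dots,\tilde F_{k-1})$ by induction on the number of entries equal to $f$. If there are none, this is (E4).

Suppose that $F_i=f$. After a shift of $x$, the $e$-th term of $\Lambda$ is $\langle u_{s_0}^f,D_e\rangle$, where $D_e$ is a dual function of the other entries. By Lemma~\ref{lemma:dual}a, $\|D_e\|$ is bounded uniformly in $e$. So replacing this $f$ by $g\in\cA$ changes $\Lambda$ by $O(\|u_{s_0}^f-g\|)$. By \eqref{eq:bounded}, replacing $\tilde f$ by $\tilde g$ in the same place changes $\bar\Lambda$ by $O(\|u_{s_0}^f-g\|)$ as well. Apply the inductive hypothesis and let $g\to u_{s_0}^f$.

Finally let all $F_i\in\{f,\theta\}$. By normality, the variables $\theta\circ S^j$ are independent with mean $1/2$, so that $\tilde\theta=1/2$ by (E1) and (E3). Also $\int\tilde f\,dP=\Lim\E f>0$. Furstenberg's theorem, applied to $\min(\tilde f,1/2)$, now gives $\Lambda(F_0,\dots,F_{k-1})>0$. Hence the term belonging to some $e$ is positive.\qed

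\subsection{Proof of Theorem~\ref{theo:primes}}\label{subsec:main}
Linking nearby integers through small cofactors is an idea of Heath-Brown \cite{HB} and Hildebrand \cite{Hi}. We use it in the following form. If $v+dx=a_xc_x$ and all $c_x$ divide $\tau$, then
\[
v+dx+\tau=c_x\,(a_x+\tau/c_x).
\]
If $v$ varies while the $a_x$ stay fixed, the additive pattern on the left becomes a multiplicative pattern in $\tau$. (For other multiplicative patterns in shifted primes see \cite{RT}.) There are two tasks:
\begin{compactitem}[-]
\item We need many $v$ for which all $c_x$ are composed of small primes from $\cP$. Szemer\'edi's theorem provides them.
\item We need $a_x+\tau/c_x$ to be composed of primes from $\cP$ sufficiently often, although $\cP$ may avoid most residue classes. We use products of three primes and avoid a bounded number of exceptional characters.
\end{compactitem}

\textbf{Step 1: Parameters.}\quad Call $y$ \emph{rich} if $\sum_{p\in\cP,\,y<p\le y^2}1/p\ge\alpha/8$, and let $B:=\lceil48/\alpha\rceil$. For large $y$, the primes of $\cP$ between $\exp(y^{10})$ and $\exp(y^B)$ have reciprocal sum at least $(\alpha B/2-11)\log y\ge(\alpha B/4)\log y$. They are covered by at most $2B\log y$ intervals $(Y,Y^2]$. So for every large $y$ there is a rich $Y$ with
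\begin{equation}\label{eq:scales}
y^{10}\le\log Y\le y^B .
\end{equation}
In particular, there are arbitrarily large rich numbers.

For $n\ge2$ put $\ell:=4nB$ and $\delta_n:=(\alpha/10)^\ell/(2(\ell+1)!)$. By Szemer\'edi's theorem \cite{Sz} there is $N_0$ such that every subset of density at least $\delta_n/2$ in an interval of length $N_0$ contains a progression of length $n\cdot(n^2)!$. Put $C_n:=nN_0+\ell+3$. These numbers depend only on $n$ and $\alpha$.

Suppose that the theorem is false for $w$ and $\alpha$. Then for each $n$ there is a pair $\cP,\cC$ for which it fails with the bound $C_n$. Let $\cN$ be the set of $N$ that have the required property for some difference and some $r$, both at most $C_n$. A finite union of sets that are not large is not large, so
\begin{equation}\label{eq:contra}
\sum_{N\in\cN}N^{-\sigma}<\infty\qquad\text{for some }\sigma<1 .
\end{equation}
For each $n$ choose a rich $y$, and then a rich $Y$ as in \eqref{eq:scales}. We take $y$ very large in terms of $n,\cP,\cC$ and $\sigma$. In particular, every error term below that tends to zero as $y\to\infty$, for fixed $n$ and $R\le n$, is made smaller than $1/n$. Put
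\[
Q:=\lcm\{1,\dots,\lfloor\tfrac12\log y\rfloor\},\qquad M:=\phi(Q)\lceil y\rceil,\qquad L^*:=Q\prod_{y<p\le y^2}p^{2M}.
\]
Then $Q\le y$ and $\log L^*=O(y^4)$, so that $L^*=Y^{o(1)}$.

Let $\lambda$ be the probability measure on $\cP\cap(Y,Y^2]$ with weights proportional to $1/p$, and put $\hat\lambda(\chi):=\sum_p\lambda(p)\chi(p)$. By the Brun--Titchmarsh inequality, each reduced class modulo $L^*$ has $\lambda$-measure at most $K_0/\phi(L^*)$, where $K_0$ depends only on $\alpha$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\chi\bmod L^*}|\hat\lambda(\chi)|^2\le K_0 .
\end{equation}
Call a non-principal $\chi$ \emph{exceptional} if $|\hat\lambda(\chi)|\ge1/(4K_0)$. There are at most $16K_0^3$ such characters. For each of them choose a prime factor of its conductor, and call these primes exceptional too. Let $\cR$ be the set of non-exceptional primes in $\cP\cap(y,y^2]$, and let $L:=Q\prod_{p\in\cR}p$.

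\textbf{Step 2: Cofactors.}\quad Consider the integers $ac$, where $a\le y$ and $c$ is a product of $\ell$ distinct primes from $\cR$. This representation is unique. They lie in $(y^\ell,y^{2\ell+1}]$, and their reciprocal sum is at least $(\alpha/10)^\ell\log y/\ell!$. So some interval $(H,2H]$ with $H\ge y^\ell$ contains at least $\delta_nH$ of them.

Cut this interval into blocks of length $N_0$. At least $\delta_nH/(4N_0)$ blocks have density at least $\delta_n/2$. Each such block contains an $n$-term progression whose difference is a multiple of $(n^2)!$. Hence there is $d\le N_0$ with $(n^2)!\mid d$ such that, for $\gg_{n,\alpha}y^\ell$ integers $v$,
\[
v+dx=a_x\,c_x(v)\qquad(x\in I)
\]
is a representation of the above form. There are at most $y^{2n}$ possibilities for $(a_x,\ c_x(v)\bmod Q)_{x\in I}$. Let $V$ be the set of those $v$ that have the most frequent one, and fix $v_0\in V$. Then all $v\in V$ are congruent modulo $Q$, and
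\begin{equation}\label{eq:V}
|V|\ge y^{nB}\ge(\log Y)^n .
\end{equation}

Let $G$ be the group of all $g\in(\Z/M\Z)^\cR$ with $\prod_pp^{g_p}\equiv1\bmod Q$. Put $\gamma(g):=\prod_{p\in\cR}p^{\bar g_p}$, where $\bar g_p$ is the representative of $g_p$ in $[M,2M)$. Let $\beta_x(v)\in G$ be the vector of exponents of the rational number $c_x(v)/c_x(v_0)$.

\textbf{Step 3: The function $f$.}\quad Call $x\in I$ \emph{blocked} if $\theta(x)=1$, and \emph{free} otherwise. As $y$ is large, $Q$ is divisible by more than $n+16K_0^3$ elements of $\cC$ all of whose prime factors exceed $nN_0$. From these choose distinct $b_x$, one for each blocked $x$, that have no exceptional prime factor. Consider the classes $\rho\bmod Q$ with
\begin{equation}\label{eq:rho}
b_x\mid\rho+dx\quad(x\text{ blocked}),\qquad\gcd(\rho+dx,Q)=1\quad(x\text{ free}).
\end{equation}
These are separate conditions at the different primes $p\mid Q$, and each can be satisfied:
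\begin{compactitem}[-]
\item If $p\mid b_x$ for some $x$, the first condition implies the second, because $p>nd$.
\item If $p\mid d$, we only need $p\nmid\rho$.
\item Otherwise $p>n^2$, and at most $n$ classes modulo $p$ are excluded.
\end{compactitem}

Given such a $\rho$, let $t$ range over the integers in $(Y^2,Y^7]$ with $t\equiv\rho-v_0\bmod Q$, with probability proportional to $1/t$. The normalizing sum lies between $1/Q$ and $6\log Y/Q$. Let $T$ be the space of independent pairs $(t,g)$ with $g\in G$, and let $G$ act on the second coordinate. Define
\begin{equation}\label{eq:m}
m(x,t,g):=a_x+t\,\gamma(g)/c_x(v_0).
\end{equation}
This is a positive integer below $Y^8$, congruent to $(\rho+dx)c_x(v_0)^{-1}$ modulo $Q$. If $x$ is free, it is coprime to $L$. Put
\[
f(x,t,g):=\frac{\phi(L)}L\log Y
\]
if $x$ is free and $m(x,t,g)$ is a product of three distinct primes from $\cP\cap(Y,Y^2]$. Otherwise put $f:=0$.

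\begin{lemma}\label{lemma:mean}
The class $\rho$ can be chosen so that $\liminf_n\E f>0$.
\end{lemma}
\begin{proof}
Fix a free $x$ and $g\in G$. Let $q:=Q\gamma(g)/c_x(v_0)$. Then $q\mid L^*$, and $q$ has the same prime factors as $L$. As $t$ varies, $m$ runs through a reduced class $m_0\bmod q$. Every $m\in(Y^3,Y^6]$ in this class is attained, with probability at least $q/(6m\log Y)$. Three independent primes with law $\lambda$ fail to be distinct with probability $O(1/Y)$. By orthogonality of characters, therefore,
\[
\E_tf\ge\frac{(\alpha/8)^3}{36}\Bigl(\sum_{\chi\bmod q}\hat\lambda(\chi)^3\,\overline{\chi(m_0)}-o(1)\Bigr).
\]
The principal character contributes $1$ to the sum. By \eqref{eq:parseval}, the other non-exceptional characters contribute at most $1/4$ in absolute value.

Now choose $\rho$ uniformly subject to \eqref{eq:rho}. Its components at different primes are independent. If $\chi\bmod q$ is exceptional, its exceptional prime $p$ divides $q$ and is not in $\cR$. So $p\mid Q$, and $p$ divides none of the numbers $b_{x'}$. The $p$-component of $m_0$ is uniform on all units if $p\mid d$. Otherwise it is uniform on the units outside at most $n-1$ classes modulo $p>n^2$. In both cases $|\E_\rho\chi(m_0)|\le1/n$.

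Thus the mean of the character sum over $\rho$ is at least $3/4-16K_0^3/n$. The proportion of free $x$ tends to $1/2$. Averaging over $x$ and $g$ proves the lemma.
\end{proof}

\textbf{Step 4: The majorants.}\quad Fix a smooth real function $\psi$, supported in $(-1,1)$, with $\psi(0)\ne0$ and $\int_0^\infty(\psi')^2=1$. For $R\in\N$ put $U:=Y^{1/(10R)}$ and
\[
\Theta_R(m):=\frac{\phi(L)}L\log U\,\Bigl(\sum_{j\mid m}\mu(j)\,\psi\Bigl(\frac{\log j}{\log U}\Bigr)\Bigr)^2 .
\]
Let $\nu_R(x,t,g):=\Theta_R(m(x,t,g))$ for free $x$, and $\nu_R:=1$ for blocked $x$. The next lemma is the usual Goldston--Y\i ld\i r\i m computation (compare \cite{GT} and \cite[Sec.~4]{Po}), with the uniformity that we need.

\begin{lemma}\label{lemma:sieve}
Let $m_i=A_i+\gamma_it$, $1\le i\le s\le R$, be linear forms of the type \eqref{eq:m} at free positions. Put $\Delta:=\prod_{i<j}(A_i\gamma_j-A_j\gamma_i)$. The following estimates hold uniformly, with implied constants depending only on $R$.
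\begin{compactenum}[a)]
\item $\E_t\prod_i\Theta_R(m_i)\le(\log Y)^{O(1)}$.
\item If $\Delta\ne0$ and $\Sigma:=\sum_{p\mid\Delta,\,p\nmid L}1/p$, then $|\E_t\prod_i\Theta_R(m_i)-1|\le(O(\Sigma)+o(1))\exp(O(\Sigma))$.
\item For $0<\varepsilon\le1/(10R)$, those $t$ for which $m_1$ has a prime factor $p\le Y^\varepsilon$ contribute $O(\varepsilon)+o(1)$ to $\E_t\Theta_R(m_1)$.
\end{compactenum}
\end{lemma}
\begin{proof}
Multiplying out the squares gives at most $Y^{1/5}$ terms. Each imposes on $t$ at most one class to a modulus $j$ coprime to $L$, and such a class has probability $1/j+O(Q/Y^2)$. Up to a total error $O(1/Y)$, we may therefore treat $t$ as uniform and independent modulo the primes $p\nmid L$.

By Fourier inversion, $\psi(\log j/\log U)=\int\hat\psi(\xi)j^{-z}\,d\xi$, where $z=(1+\mathrm i\xi)/\log U$ and $\hat\psi$ decays rapidly. The expectation becomes
\[
\Bigl(\frac{\phi(L)}L\log U\Bigr)^s\int\prod_{p\nmid L}E_p\ \prod_i\hat\psi(\xi_i)\hat\psi(\xi_i')\,d\xi_i\,d\xi_i',\qquad
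E_p:=\E_{t\bmod p}\prod_{i:\,p\mid m_i}(1-p^{-z_i})(1-p^{-z_i'}).
\]
Each form has exactly one root modulo $p\nmid L$. So $E_p=1+O(p^{-1-1/\log U})$, and the Euler product is at most $(\log Y)^{O(1)}$. This proves a). It also allows us to restrict to $|\xi_i|,|\xi_i'|\le(\log U)^{1/2}$. Put
\[
E_p':=\prod_i\frac{(1-p^{-1-z_i})(1-p^{-1-z_i'})}{1-p^{-1-z_i-z_i'}} .
\]
If $p\nmid L\Delta$, the roots are distinct and $E_p=E_p'(1+O(p^{-2}))$. For the other $p\nmid L$ we have $E_p=E_p'(1+O(1/p))$. All $p\nmid L$ exceed $\frac12\log y$. So replacing $E_p$ by $E_p'$ causes a relative error of the size stated in b).

In the restricted range, \eqref{eq:scales} gives $\prod_{p\mid L}E_p'=(1+o(1))(\phi(L)/L)^s$. The pole of the zeta function gives $\prod_pE_p'=(1+o(1))\prod_iz_iz_i'/(z_i+z_i')$. Now b) follows from the identity
\[
\iint\hat\psi(\xi)\hat\psi(\xi')\frac{(1+\mathrm i\xi)(1+\mathrm i\xi')}{2+\mathrm i\xi+\mathrm i\xi'}\,d\xi\,d\xi'=\int_0^\infty(\psi')^2=1 .
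\]

For c), take $s=1$ and impose $p\mid m_1$ for one prime $p\nmid L$. This replaces $E_p$ by $p^{-1}(1-p^{-z_1})(1-p^{-z_1'})=O(|z_1|\log p/p)$. The same computation bounds the contribution by $O(\log p/(p\log U)+1/Y)$. Sum this over $p\le Y^\varepsilon$.
\end{proof}

Given $v_1,\dots,v_h\in V$, say that $g$ \emph{overflows} if $\bar g_p$ is within $h+1$ of $M$ or $2M$ for some prime $p$ dividing one of the numbers $c_x(v_j)$, $x\in I$, $0\le j\le h$. Each $\bar g_p$ is uniformly distributed on at least $y$ values, because $G$ contains $\phi(Q)$ times every basis vector. So overflow has probability $O_{n,h}(1/y)$. Without overflow we have, for all $\omega\in I^h$,
\begin{equation}\label{eq:nowrap}
\gamma\Bigl(g-\sum_j\beta_{\omega_j}(v_j)\Bigr)=\frac{\gamma(g)}{\pi_\omega},\qquad
\pi_\omega:=\prod_j\frac{c_{\omega_j}(v_j)}{c_{\omega_j}(v_0)}=\prod_j\frac{v_j+d\omega_j}{v_0+d\omega_j}.
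\end{equation}

\begin{lemma}\label{lemma:majorant}
$\nu_R$ is an $R$-majorant, and the overflowing $g$ contribute $o(1)$ to \eqref{eq:LF}.
\end{lemma}
\begin{proof}
Factors at blocked positions equal $1$ and can be omitted. For fixed $g,v_1,\dots,v_h$, the remaining average over $t$ is of the type in Lemma~\ref{lemma:sieve}, with $A_i=a_{x_i}$. Put $\pi_i:=c_{x_i}(v_0)\,\pi_{\omega^i}$.

Suppose that $A_i\gamma_j=A_j\gamma_i$ for some $i\ne j$. The $\gamma_i$ are composed of primes from $\cR$, and the $A_i$ have no such prime factors, so $\gamma_i=\gamma_j$. Then the exponents of $\pi_i$ and $\pi_j$ agree modulo $M$. They are at most $h+1$ in absolute value, so $\pi_i=\pi_j$. Take a coordinate $l$ in which $\omega^i$ and $\omega^j$ differ. The quotient $\pi_i/\pi_j$ is an injective function of $v_l$. Hence $\Delta=0$ has probability $O(1/|V|)$, and it contributes $o(1)$ by \eqref{eq:V} and Lemma~\ref{lemma:sieve}a.

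Now let $\Delta\ne0$. Always $\log|\Delta|=O(y^4)$, so that $\Sigma\le\log\log y+O(1)$. By Lemma~\ref{lemma:sieve}b, the overflowing $g$ contribute $O_{n,R}((\log y)^{O(1)}/y)=o(1)$.

If $g$ does not overflow, then $\gamma_i=\gamma(g)/\pi_i$. Every prime counted in $\Sigma$ then divides the numerator of one of the non-zero rational numbers $A_i\pi_i-A_j\pi_j$, whose heights are at most $y^{O_{n,R}(1)}$. Each such prime exceeds $\frac12\log y$, so there are $O_{n,R}(\log y/\log\log y)$ of them. Hence $\Sigma=O_{n,R}(1/\log\log y)=o(1)$, and Lemma~\ref{lemma:sieve}b gives \eqref{eq:LF}.
\end{proof}

To verify \eqref{eq:sandwich}, let $0<\varepsilon\le1/(10R)$. Define $\nu':=0$ if $x$ is free and $m$ has a prime factor $p\le Y^\varepsilon$, and $\nu':=\nu_R$ otherwise. Then $f\le K_R\nu'$ with $K_R=10R/\psi(0)^2$. By Lemma~\ref{lemma:sieve}c, $\E(\nu_R-\nu')\le O(\varepsilon)+o(1)$. If $x$ is free and $\nu'\ne0$, then $m$ has at most $8/\varepsilon$ prime factors. At such points $\nu'$ is at most a constant multiple of $(\phi(L)/L)\log Y$, while $\nu_{R'}=(\phi(L)/L)\log Y/K_{R'}$ for all $R'\ge1/\varepsilon$. So $\nu'$ is tame.

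\textbf{Step 5: Conclusion.}\quad Apply Proposition~\ref{prop:transfer} with $F_i=f$ if $w_i=1$, and $F_i=\theta$ if $w_i=0$. We obtain $e\in\N$ and $c>0$ such that
\begin{equation}\label{eq:positive}
\E\prod_{i<k}F_i^{[ie]}\ge c\qquad\text{for infinitely many }n .
\end{equation}
By Lemma~\ref{lemma:majorant}, the points $(x,t,g,v)$ with $x+(k-1)e\ge n$, or with overflowing $g$, contribute $o(1)$. Take any other point at which the product is non-zero, and put
\[
N:=v+dx+t\gamma(g),\qquad x_i:=x+ie .
\]
\begin{compactitem}[-]
\item If $w_i=1$, then \eqref{eq:m} and \eqref{eq:nowrap} give
\[
N+ied=c_{x_i}(v)\cdot m\bigl(x_i,t,g-\beta_{x_i}(v)\bigr).
\]
This is a product of $\ell+3$ distinct primes from $\cP$.
\item If $w_i=0$, then $x_i$ is blocked and $N+ied\equiv\rho+dx_i\bmod Q$. So $b_{x_i}\mid N+ied$ by \eqref{eq:rho}.
\end{compactitem}
For $n\ge e$, both $ed$ and $\ell+3$ are at most $C_n$. Hence $N\in\cN$, and clearly $N>Y$.

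Given $x,g,v$, the number $N$ determines $t$, and this $t$ has probability at most $Q/t\le2L^*/N$. The product in \eqref{eq:positive} is at most $(\log Y)^k$. Therefore
\[
c-o(1)\le2L^*(\log Y)^k\sum_{N\in\cN,\ N>Y}\frac1N\le2L^*(\log Y)^k\,Y^{\sigma-1}\sum_{N\in\cN}N^{-\sigma}.
\]
By \eqref{eq:contra} and $L^*=Y^{o(1)}$, the right side tends to zero as $y\to\infty$ for fixed $n$. It is thus $o(1)$ by our choice of $y$. This contradiction proves Theorem~\ref{theo:primes}.\qed

\begin{thebibliography}{99}\small
\bibitem{CFH} Q. Chu, N. Frantzikinakis, B. Host, Ergodic averages of commuting transformations with distinct degree polynomial iterates, \emph{Proc. London Math. Soc.} 102 (2011).
\bibitem{CFZ} D. Conlon, J. Fox, Y. Zhao, A relative Szemer\'edi theorem, \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{DKKL} A. Dymek, S. Kasjan, J. Ku\l aga-Przymus, M. Lema\'nczyk, $\cB$-free sets and dynamics, \emph{Trans. Amer. Math. Soc.} 370 (2018).
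\bibitem{Er} P. Erd\H os, On the difference of consecutive terms of sequences defined by divisibility properties, \emph{Acta Arith.} 12 (1966).
\bibitem{FI} J. Friedlander, H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.
\bibitem{Fu} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Analyse Math.} 31 (1977).
\bibitem{GGPY} D. Goldston, S. Graham, J. Pintz, C. Y\i ld\i r\i m, Small gaps between products of two primes, \emph{Proc. London Math. Soc.} 98 (2009).
\bibitem{GT} B. Green, T. Tao, The primes contain arbitrarily long arithmetic progressions, \emph{Ann. of Math.} 167 (2008).
\bibitem{HB} D. R. Heath-Brown, The divisor function at consecutive integers, \emph{Mathematika} 31 (1984).
\bibitem{Hi} A. Hildebrand, On a conjecture of Balog, \emph{Proc. Amer. Math. Soc.} 95 (1985).
\bibitem{Ho} C. Hooley, On the intervals between numbers that are sums of two squares II, \emph{J. Number Theory} 5 (1973).
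\bibitem{HK} B. Host, B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005).
\bibitem{KLZ} S. Kasjan, M. Lema\'nczyk, S. Zuniga Alterman, Dynamics of $\cB$-free systems generated by Behrend sets I, arXiv:2205.08273.
\bibitem{Ke17} G. Keller, Generalized heredity in $\cB$-free systems, arXiv:1704.04079.
\bibitem{Ke19} G. Keller, Tautness for sets of multiples and applications to $\cB$-free dynamics, \emph{Studia Math.} 247 (2019).
\bibitem{Ma} J. Maynard, Dense clusters of primes in subsets, \emph{Compositio Math.} 152 (2016).
\bibitem{Po} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \emph{Res. Math. Sci.} 1 (2014).
\bibitem{RT} F. Richter, J. Ter\"av\"ainen, Arbitrarily long geometric progressions in the shifted primes, arXiv:2612.29402.
\bibitem{Sh} X. Shao, Narrower arithmetic progressions in the primes, arXiv:2611.23488.
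\bibitem{Sz} E. Szemer\'edi, On sets of integers containing no $k$ elements in arithmetic progression, \emph{Acta Arith.} 27 (1975).
\bibitem{TZ} T. Tao, T. Ziegler, Narrow progressions in the primes, in \emph{Analytic Number Theory}, Springer, 2015.
\bibitem{Th} F. Thorne, Bounded gaps between products of primes with applications to ideal class groups and elliptic curves, \emph{Int. Math. Res. Not.} (2008).
\bibitem{Ti} R. Tijdeman, On integers with many small prime factors, \emph{Compositio Math.} 26 (1973).
\end{thebibliography}
\end{document}
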